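# Solitary waves of arbitrary amplitude and dispersive radiation in the Serre equations: a one-way approximation of optimal order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a scalar one-way equation which has every right-propagating solitary and cnoidal wave of the Serre equations as an exact solution. It also has the exact linear dispersion relation at every depth and the exact simple waves. We prove that it is well posed for times of order $1/\epsilon$. For prepared localised data it approximates the Serre equations with the uniform error $O(\epsilon^2\delta^2+\epsilon\delta^2(\epsilon+\delta^2)^2t)$, where $\epsilon$ and $\delta$ are the amplitude and wavelength parameters. In the Korteweg–de Vries (KdV) scaling $\delta^2=\epsilon$ the error is $O(\epsilon^3)$, one order beyond the formal accuracy of the extended KdV–Whitham approximation. This order is optimal, since the parent system emits a left-propagating shelf of height proportional to $\epsilon^2\delta^2\int\eta_x^3\,dx$.

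## 1 Introduction

Long surface waves travelling in one direction are usually modelled by a single equation, most often the KdV equation. For moderate amplitudes one adds the next asymptotic order, which gives the extended KdV (eKdV) equation. For dispersive radiation one follows Whitham (1967) and uses the linear dispersion relation of the parent system.

Martin, Tseluiko and Khusnutdinova (2026) combined these ideas in the extended KdV–Whitham (eKdVW) approximation of the Serre equations. In their simulations the eKdVW equation was the best model for radiation, while the eKdV equation was the best for solitary waves. They therefore proposed a criterion for choosing between the two. Both models reproduce the Serre soliton only approximately, and for $\delta^2=\epsilon$ their formal error at $t\sim1/\epsilon$ is $O(\epsilon^2)$. No existence theorem or error bound was given. The highest derivative in the eKdVW equation occurs in the degenerate term $\eta\eta_{xxx}$, and such terms cause ill-posedness in related equations (Ambrose et al. 2012; Jeong and Oh 2023).

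Several other reductions have been justified rigorously. Emerald (2021) obtained the error $O(\epsilon\delta^2t)$ for the Whitham approximation of the Euler equations. Constantin and Lannes (2009) obtained $O(\delta^4t)$ for Camassa–Holm-type equations when $\epsilon=O(\delta)$; see also Duchêne (2014). The first correction to the KdV approximation was justified by Wayne and Wright (2002), Wright (2005) and Bambusi (2021). For $\delta^2=\epsilon$ and $t\sim1/\epsilon$ these results give at best $O(\epsilon^2)$. Third-order equations have been derived formally, for water waves by Marchant (2002) and for periodic lattices by Gallone, Ponno and Rink (2021). Ostrovsky and Grue (2003) combined the exact simple wave speed with approximate dispersion for internal waves.

Here we show that one well-posed equation can be exact for both travelling waves and linear radiation, and can also attain the optimal error $O(\epsilon^3)$. The main observation is that, in mass coordinates, the slope of any Serre travelling wave is an eigenfunction of a positive operator built from the wave itself. We take the inverse square root of this operator as the wave speed. Operator square roots are familiar from linear one-way acoustics (Fishman and McCoy 1984).

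Section 2 introduces the equation and section 3 gives its exact solutions. Section 4 treats general data and contains the error bound, a version suited to pseudospectral schemes, and the proof of optimality. We conclude in section 5. The expansions are given in appendix A and the energy estimates in appendix B.

## 2 Derivation of the one-way equation

Put $\nu=\delta^2/3$ and $h=1+\epsilon\eta$, and assume only that $0<\epsilon,\nu\le1$. The Serre equations are

$$\eta_t+(hu)_x=0,\qquad u_t+\epsilon uu_x+\eta_x=\frac{\nu}{h}\left(h^3(u_{xt}+\epsilon uu_{xx}-\epsilon u_x^2)\right)_x .$$

We use the standard mass coordinate $y$, defined by $dy=h\,dx-\epsilon hu\,dt$, and write $\zeta(t,y)=\eta(t,x)$. Then $\partial_x=h\partial_y$, and the material derivative becomes $\partial_t$. In particular $\zeta_t=-hu_x$ and $\zeta_{tt}=-h(u_{xt}+\epsilon uu_{xx}-\epsilon u_x^2)$. The system becomes

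$$\zeta_t+h^2u_y=0,\qquad u_t+h\zeta_y-\nu\left(h^2(h^2u_y)_t\right)_y=0,\qquad h=1+\epsilon\zeta. \tag{1}$$

Suppose that a solution depends only on $y-ct$, with $c>0$, and let $v=\zeta_y$. The first equation gives $u_y=ch^{-2}v$, and the second then reads

$$Lv=c^{-2}v,\qquad\text{where}\quad Lv:=h^{-3}v-\nu h^{-1}(h^2v_y)_y. \tag{2}$$

For any smooth depth bounded above and away from zero, $L$ is positive and self-adjoint in $L^2(h\,dy)$. We define

$$\mathcal C=L^{-1/2}=\frac2\pi\int_0^\infty R\,d\theta,\qquad R=(L+\theta^2)^{-1}. \tag{3}$$

This formula also applies to bounded functions $g$. By the maximum principle, $Rg$ is the unique bounded solution of $(L+\theta^2)w=g$, and $\|Rg\|_\infty\le\|g\|_\infty/(\theta^2+\inf h^{-3})$.

The one-way equation is

$$\boxed{\;\zeta_t+\mathcal G[\zeta]=0,\qquad \mathcal G[\zeta]=f+\frac{5}{16}\,\epsilon\nu\,(1-\nu\partial_y^2)^{-1}(\zeta_yf_y-\zeta_{yy}f),\qquad f=\mathcal C\zeta_y.\;} \tag{4}$$

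The Wronskian $\zeta_yf_y-\zeta_{yy}f$ vanishes on travelling waves. Its coefficient is chosen to give third-order accuracy. Terms which vanish on single waves play a similar role in the theory of obstacles to asymptotic integrability (Veksler and Zarmi 2006).

## 3 Linear dispersion relations and exact solutions

A travelling wave in $x$ with speed $V$ is also a travelling wave in $y$, whose speed is the constant mass flux $c=h(V-\epsilon u)$. We call it right-propagating if $c>0$.

**Theorem 1.**

(i) *Every right-propagating travelling wave of (1), bounded together with its derivatives and with depth bounded away from zero, solves (4) with the same profile and speed.*

(ii) *About every constant depth $h$, the linear dispersion relation of (4) is the right-propagating branch of that of (1).*

(iii) *For $\nu=0$, equation (4) is the exact simple wave equation of (1).*

*Proof.* (i) By (2), $R\zeta_y=\zeta_y/(c^{-2}+\theta^2)$. Hence (3) gives $f=c\zeta_y$, the Wronskian vanishes, and (4) reads $\zeta_t+c\zeta_y=0$.

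(ii) The Wronskian is quadratic in the perturbation, so (4) has the phase speed $(h^{-3}+\nu hk^2)^{-1/2}$. Linearising (1) gives $(1+\nu h^4k^2)\omega^2=h^3k^2$, in agreement.

(iii) Here $\mathcal G=h^{3/2}\zeta_y$, and $u=2(\sqrt h-1)/\epsilon$ completes $\zeta$ to a solution of (1). ∎

Part (i) covers the cnoidal waves and, for every $c>1$, the Serre soliton

$$\eta=\frac{c^2-1}{\epsilon}\operatorname{sech}^2\left(\sqrt{\frac{3(c^2-1)}{4\delta^2c^2}}\,(x-ct)\right).$$

This soliton is thus an exact solution of the reduced model, and it sheds no radiation.

## 4 Modelling of general localised data

**Theorem 2.** *Let $s\ge3$ be an integer and $K\ge1$. There is $T=T(s,K)>0$, independent of $\epsilon$ and $\nu$, with the following property. If $\|\zeta^0\|_{H^s}\le K$ and $1+\epsilon\zeta^0\ge1/K$, then (4) has a unique solution with data $\zeta^0$ such that*

$$\|\zeta(t)\|_{H^s}\le2K,\qquad h\ge\frac1{2K},\qquad 0\le t\le T/\epsilon. \tag{5}$$

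*The solution depends Lipschitz continuously on the data in $L^2$, uniformly in $\epsilon$ and $\nu$.*

The proof is in appendix B.

From now on $\zeta_n=\partial_y^n\zeta$ for $n\ge1$, and

$$M=(1-\nu\partial_y^2)^{-1/2},\qquad \Delta=\epsilon\nu(\epsilon+\nu)^2.$$

Constants in $\lesssim$ are independent of $\epsilon$, $\nu$ and $t\le T/\epsilon$. Unless stated otherwise, $O(\cdot)$ refers to any fixed Sobolev norm, with $s$ taken correspondingly large.

To compare with the parent system we need a velocity. We take

$$\begin{aligned}U[\zeta]={}&\frac{2(\sqrt h-1)}{\epsilon}+\nu\left(\frac12h^{7/2}\zeta_2+\frac{21}{16}\epsilon h^{5/2}\zeta_1^2\right)+\left(M-1-\frac\nu2\partial_y^2\right)\zeta\\&+\epsilon\nu^2\left(\frac{45}{16}\zeta\zeta_4+\frac{197}{32}\zeta_1\zeta_3+\frac{53}{16}\zeta_2^2\right).\end{aligned} \tag{6}$$

Substituting $(\zeta,U[\zeta])$ into (1) leaves the residuals

$$S_1=\zeta_t+h^2U_y,\qquad S_2=U_t+h\zeta_y-\nu\left(h^2(h^2U_y)_t\right)_y .$$

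The following two lemmas are proved in appendices A and B, respectively.

**Lemma 1.** *If $\zeta$ satisfies (5) and $\zeta_t+\mathcal G[\zeta]=O(\Delta)$, then*

$$S_1=-\Sigma+O(\Delta),\qquad S_2=\Sigma+O(\Delta),\qquad\text{where}\quad\Sigma=\frac9{16}\epsilon^2\nu\,\zeta_y^3 .$$

**Lemma 2.** *Let $(\zeta^S,u^S)$ solve (1), and let $(\zeta^a,u^a)$ solve (1) with right-hand sides $r=(r_1,r_2)$. Suppose that, for $t\le T/\epsilon$, both pairs and their time derivatives are uniformly bounded in $H^5$, and both depths are uniformly bounded away from zero. Then $(\alpha,\beta)=(\zeta^S-\zeta^a,u^S-u^a)$ satisfies*

$$\|(\alpha,\beta)(t)\|_{H^1}\lesssim\|(\alpha,\beta)(0)\|_{H^2}+\int_0^t\|r\|_{H^1}\,dt'.$$

We also use the known existence theory for the Serre equations (Li 2006; Israwi 2011; Duchêne and Israwi 2018, Theorem 1). For $N\ge4$, data bounded in $H^N\times H^{N+1}$, with depth bounded away from zero, give a unique solution for $t\le T/\epsilon$. This solution is bounded in $H^N\times H^N$, its depth stays bounded away from zero, and $T$ and these bounds are independent of $\epsilon$ and $\nu$.

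Since $y_x=h$, the bounds transfer between $x$ and $y$. The time derivatives are bounded with a finite loss of regularity. For $u_t$ this follows by inverting $1-\nu\partial_yh^4\partial_y$ as in the proof of (B1).

The leading residuals in Lemma 1 have opposite signs, so they force only a left-propagating wave. As in Wayne and Wright (2002), we absorb them by a transport equation,

$$\ell_t-\ell_y=\Sigma,\qquad \ell(0,y)=0 .$$

Let $\Phi=\int_y^\infty\Sigma\,dy'$. Then $(\partial_t-\partial_y)(2\ell-\Phi)=-(\Phi_t+\Phi_y)$, and hence

$$2\ell(t,y)=\Phi(t,y)-\Phi(0,y+t)-\int_0^t(\Phi_t+\Phi_y)(t',y+t-t')\,dt'. \tag{7}$$

Since $\zeta_t+\zeta_y=O(\epsilon+\nu)$, the function $\Sigma_t+\Sigma_y$ is $O(\epsilon^2\nu(\epsilon+\nu))$ in both $L^1$ and $H^k$. Therefore

$$\|\ell\|_\infty+\|\ell_y\|_{H^k}+\|\ell_t\|_{H^k}\lesssim\lambda:=\epsilon^2\nu\left(1+(\epsilon+\nu)t\right). \tag{8}$$

Thus $\Sigma$ does not produce secular growth on the KdV time scale. This leads to the main result.

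**Theorem 3.** *There is an integer $s$ such that for each $K\ge1$ there are $T,C>0$, independent of $\epsilon,\nu\in(0,1]$, with the following property. Suppose that $\|\zeta^0\|_{H^s}+\|u^0\|_{H^{s-4}}\le K$ and $1+\epsilon\zeta^0\ge1/K$. Let $\zeta$ solve (4) with data $\zeta^0$, and let $(\zeta^S,u^S)$ solve (1) with data $(\zeta^0,u^0)$. Then, for $0\le t\le T/\epsilon$,*

$$\|\zeta^S-\zeta\|_\infty+\|u^S-U[\zeta]\|_\infty\le C\left(\|u^0-U[\zeta^0]\|_{H^2}+\epsilon^2\nu+\epsilon\nu(\epsilon+\nu)^2t\right). \tag{9}$$

*Proof.* Set $\zeta^a=\zeta+\ell$, $u^a=U-\ell$ and $h_a=1+\epsilon\zeta^a$. Direct integration gives $\|\ell\|_{H^k}\lesssim\epsilon^2\nu t\le T$. After decreasing $T$, this pair therefore satisfies the hypotheses of Lemma 2. Its residuals are

$$\begin{aligned}r_1={}&(S_1+\Sigma)-(h_a^2-1)\ell_y+(h_a^2-h^2)U_y,\\ r_2={}&(S_2-\Sigma)+(h_a-1)\ell_y+\epsilon\ell\zeta_y+\nu\left(h_a^2(h_a^2\ell_y)_t\right)_y\\&-\nu\left(h_a^2(h_a^2U_y)_t-h^2(h^2U_y)_t\right)_y .\end{aligned}$$

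The first term in each is $O(\Delta)$ by Lemma 1. Every other term carries a factor $\epsilon$ or $\nu$. It also contains either a derivative of $\ell$, or $\ell$ multiplied by a function bounded in $H^k$. By (8) and $\epsilon t\le T$,

$$\|r\|_{H^1}\lesssim\Delta+(\epsilon+\nu)\lambda\lesssim\Delta .$$

Lemma 2 bounds $(\zeta^S-\zeta^a,u^S-u^a)$ in $H^1\subset L^\infty$ by a multiple of $\|u^0-U[\zeta^0]\|_{H^2}+\Delta t$. Adding $\|\ell\|_\infty\lesssim\epsilon^2\nu+\Delta t$ proves (9). ∎

For $u^0=U[\zeta^0]$ and $\delta^2\lesssim\epsilon$, the error is $O(\epsilon^2\delta^2)$ on the whole interval. This is $O(\epsilon^3)$ in the KdV scaling and $O(\delta^4)$ in the Camassa–Holm scaling $\epsilon=\delta$.

The estimate also holds in the physical coordinate. Let $X^0(y)$ be the initial position of the particle $y$, and put $X=X^0+\epsilon\int_0^tU[\zeta]\,dt'$. The true position is given by the same formula with $u^S$ in place of $U$. Since $\epsilon t\le T$ and $\eta^S_x$ is bounded, $|\eta^S(t,X(t,y))-\zeta(t,y)|$ obeys the bound (9), with a larger $C$.

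### 4.1 Regularisation by Fourier multipliers

Evaluating $\mathcal C$ requires a family of elliptic problems to be solved. If exact travelling waves are not needed, one can use instead

$$\zeta_t+h^{3/2}\zeta_y+(M-1)\zeta_y+\epsilon\nu\,\chi\,(N_1+\epsilon N_2+\nu N_3)=0. \tag{10}$$

Here $\chi$ is the Fourier projection onto $|k|\le\nu^{-1/3}$, and

$$N_1=\tfrac{11}4\zeta\zeta_3+\tfrac{35}8\zeta_1\zeta_2,\qquad N_2=\tfrac{99}{16}\zeta^2\zeta_3+\tfrac{315}{16}\zeta\zeta_1\zeta_2+\tfrac{123}{32}\zeta_1^3,$$

$$N_3=\left(\tfrac{57}{16}\zeta\zeta_4+\tfrac{173}{32}\zeta_1\zeta_3+\tfrac{59}{16}\zeta_2^2\right)_y .$$

This is a third-order counterpart of the eKdVW equation, and it requires only Fourier transforms and products.

**Corollary.** *Theorem 2, with $s\ge6$, and Theorem 3 hold for (10).*

*Proof.* The operators $\nu\chi$ and $\nu^2\chi$ gain three and five derivatives, uniformly in $\nu$. The last term of (10) is therefore $O(\epsilon)$ in $H^s$, and has Lipschitz constant $O(\epsilon)$ in $L^2$ on bounded subsets of $H^s$. The remaining terms are a scalar transport term and a skew-adjoint multiplier, so the usual energy estimates give Theorem 2.

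By (A1) and (A2), $N_1$, $N_2$ and $N_3$ are the coefficients of $\epsilon\nu$, $\epsilon^2\nu$ and $\epsilon\nu^2$ in $\mathcal G$. Also $\|(1-\chi)g\|_{H^k}\le\nu^2\|g\|_{H^{k+6}}$. Thus solutions of (10) satisfy $\zeta_t+\mathcal G[\zeta]=O(\Delta)$, and the proof of Theorem 3 applies. ∎

### 4.2 The limit of one-way modelling

Let $\delta^2=\epsilon$. By a *one-way approximation* on a fixed time interval we mean a family $w$, bounded in every $H^k$ as $\epsilon\to0$, such that

$$w_t+w_x=\epsilon P_1[w]+\epsilon^2P_2[w]+\epsilon^3P_3[w]+O(\epsilon^4). \tag{11}$$

The $P_j$ are arbitrary polynomials in $w$ and its $x$-derivatives, without constant term. The KdV, Gardner, eKdV, Whitham and eKdVW equations have this form, as do their polynomial extensions to any order. So do (4) and (10), with $y$ in place of $x$.

**Theorem 4.** *Let $\eta^0\in C_c^\infty(-b,b)$ satisfy $I=\int(\eta^0_x)^3dx\ne0$. Let $\eta^S$ solve the Serre equations with elevation $\eta^0$ and any initial velocity of the form $\sum_{j=0}^3\epsilon^jg_j+O(\epsilon^4)$, where $g_j\in C_c^\infty(-b,b)$. Then every one-way approximation on $[0,2b]$ with $w(0)=\eta^0$ satisfies*

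$$\liminf_{\epsilon\to0}\ \epsilon^{-3}\,\|\eta^S-w\|_\infty\big|_{t=2b}>0 .$$

*The same holds for one-way approximations in the mass coordinate.*

*Proof.* Let $|w|_k=\sup_t\|w(t)\|_{H^k(|x-t|>b)}$. Integrating (11) along $x-t=\text{const}$ gives $|w|_k\lesssim\epsilon|w|_{k+n}+\epsilon^4$, where $n$ is the largest order of the $P_j$. Four iterations show that $w=O(\epsilon^4)$ in the region $|x-t|>b$.

Normalise $y$ so that $y=x+O(\epsilon)$. The same argument applies in $y$, and in particular to the solution $\zeta$ of (4). It therefore suffices to show that $\epsilon^{-3}|\zeta^S(2b,y)|$ stays away from zero at some point $y\le0$.

Both $u^0$ and $U[\zeta^0]$ have expansions in $\epsilon$ with coefficients in $C_c^\infty(-b,b)$. Hence $u^0-U[\zeta^0]=\epsilon^jg+O(\epsilon^{j+1})$, where either $j\le2$ and $g\ne0$, or $j=3$. Add to $(\zeta^a,u^a)$ the free linear wave

$$\tfrac12\epsilon^j\big(g(y-t)-g(y+t),\ g(y-t)+g(y+t)\big).$$

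The residual and the initial discrepancy are then $O(\epsilon^{j+1})$. By Lemma 2, uniformly for $y\le0$,

$$\zeta^S(2b,y)=\ell(2b,y)-\tfrac12\epsilon^jg(y+2b)+O(\epsilon^{j+1}).$$

If $j\le2$, we choose $y$ with $g(y+2b)\ne0$ and use $\ell=O(\epsilon^3)$. If $j=3$, we take $y=0$. Since $\zeta=\eta^0(y-t)+O(\epsilon)$, formula (7) gives

$$\zeta^S(2b,0)=\frac{3}{32}\,\epsilon^3I+O(\epsilon^4).\qquad∎$$

The obstruction is therefore a shelf, left behind the main wave, with a front that travels to the left. Adjusting the localised initial velocity does not remove it.

## 5 Conclusions

Equation (4) is exact for the travelling waves, the linear dispersion and the simple waves of the Serre equations, so no choice between a soliton model and a radiation model is needed. It is well posed on the nonlinear time scale. In the KdV scaling its error is $O(\epsilon^3)$, which no one-way approximation of the form (11) can improve on in the uniform norm. The simpler equation (10) satisfies the same error bound, but does not retain the exact travelling waves.

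The estimates concern smooth data and the Serre equations as the parent system, and they do not reduce the difference between the Serre and Euler equations. We have not computed the constants or carried out simulations.

## Appendix A Expansion of the residuals

We prove Lemma 1. The residuals are affine in $\zeta_t$ and its $y$-derivatives, so we may replace $\zeta_t$ by $-\mathcal G[\zeta]$. We then fix $\zeta$ and regard $\mathcal G$, $S_1$ and $S_2$ as functions of $(\epsilon,\nu)$. The bounds (5) persist when these parameters decrease.

A parameter derivative of $R$ equals $-R(\partial L)R$. By (B1), all parameter derivatives of $R$ of order at most four map $H^{k+8}$ to $H^k$ with norm $\lesssim(1+\theta^2)^{-1}$. Hence $\mathcal G$, $S_1$ and $S_2$ have bounded parameter derivatives up to order four.

For $\nu=0$ we have $\mathcal G=h^{3/2}\zeta_y$ and $U=2(\sqrt h-1)/\epsilon$. For $\epsilon=0$ we have $\mathcal G=M\zeta_y$ and $U=M\zeta$. In both cases $S_1=S_2=0$. By Taylor's theorem, it remains only to find the coefficients of $\epsilon\nu$, $\epsilon^2\nu$ and $\epsilon\nu^2$, and the remainder is $O(\Delta)$.

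**Terms linear in $\nu$.** Write $L=W-\nu D$, with $W=h^{-3}$ and $D=h\partial_y^2+2h_y\partial_y$. Let $w=(W+\theta^2)^{-1}$. Then $R=w+\nu wDw+O(\nu^2)$, and

$$wD(wv)=w^2Dv-w^3\left[2hW_yv_y+(hW_{yy}+2h_yW_y)v\right]+2w^4hW_y^2v .$$

For $v=\zeta_1$ the bracket equals $-9\epsilon h^{-3}\zeta_1\zeta_2+6\epsilon^2h^{-4}\zeta_1^3$. The integrals $\frac2\pi\int_0^\infty w^nd\theta$ for $n=2,3,4$ are $\frac12h^{9/2}$, $\frac38h^{15/2}$ and $\frac5{16}h^{21/2}$. At $\nu=0$ the Wronskian equals $\frac32\epsilon h^{1/2}\zeta_1^3$. The coefficient of $\nu$ in $\mathcal G$ is therefore

$$\mathcal G_1=\tfrac12h^{11/2}\zeta_3+\tfrac{35}8\epsilon h^{9/2}\zeta_1\zeta_2+\epsilon^2\left(\tfrac{27}8h^{7/2}+\tfrac{15}{32}h^{1/2}\right)\zeta_1^3. \tag{A1}$$

Let $U_1=\frac12h^{7/2}\zeta_2+\frac{21}{16}\epsilon h^{5/2}\zeta_1^2$ be the coefficient of $\nu$ in (6). Using $\zeta_t=-h^{3/2}\zeta_1$ at leading order, we find

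$$\begin{aligned}h^2U_{1y}&=\tfrac12h^{11/2}\zeta_3+\tfrac{35}8\epsilon h^{9/2}\zeta_1\zeta_2+\tfrac{105}{32}\epsilon^2h^{7/2}\zeta_1^3,\\ -U_{1t}&=\tfrac12h^5\zeta_3+\tfrac{53}8\epsilon h^4\zeta_1\zeta_2+\tfrac{243}{32}\epsilon^2h^3\zeta_1^3,\\ Q:=-\left(h^2(h^2U_y)_t\right)_y\big|_{\nu=0}&=h^5\zeta_3+11\epsilon h^4\zeta_1\zeta_2+12\epsilon^2h^3\zeta_1^3 .\end{aligned}$$

The coefficients of $\nu$ in $S_1$ and $S_2$ are, respectively,

$$h^2U_{1y}-\mathcal G_1=-\tfrac1{32}\epsilon^2\left(3h^{7/2}+15h^{1/2}\right)\zeta_1^3,$$

$$U_{1t}-h^{-1/2}\mathcal G_1+Q=\tfrac1{32}\epsilon^2\left(33h^3-15\right)\zeta_1^3 .$$

Thus the $\epsilon\nu$ terms vanish, and the $\epsilon^2\nu$ terms are $-\Sigma$ and $\Sigma$.

**Terms linear in $\epsilon$.** These terms are quadratic in $\zeta$. We represent them by symmetric Fourier symbols in $(k_1,k_2)$ and work modulo $\nu^3$. Put

$$k=k_1+k_2,\quad p_j=\nu k_j^2,\quad \sigma=p_1+p_2,\quad\tau=\nu k_1k_2,\quad p=\nu k^2=\sigma+2\tau,$$

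and let $m=(1+p)^{-1/2}$ and $m_j=(1+p_j)^{-1/2}$. The terms $\nu\zeta\zeta_2$, $\nu\zeta_1^2$, $\nu^2\zeta\zeta_4$, $\nu^2\zeta_1\zeta_3$ and $\nu^2\zeta_2^2$ have the symbols $-\sigma/2$, $-\tau$, $\sigma^2/2-\tau^2$, $\sigma\tau/2$ and $\tau^2$.

The $\epsilon$-coefficient of $L$, acting on the wavenumber $k_2$, has the symbol $-3+p_2+2\tau$. By (3), that of $f$ has the unsymmetrised symbol

$$ik_2(-3+p_2+2\tau)\frac{m-m_2}{p-p_2}=ik_2(3-p_2-2\tau)\left[\tfrac12-\tfrac38(p+p_2)+\tfrac5{16}(p^2+pp_2+p_2^2)\right].$$

Symmetrisation replaces $k_2$, $k_2p_2$ and $k_2p_2^2$ by $k/2$ times $1$, $\sigma-\tau$ and $\sigma^2-\sigma\tau-\tau^2$. This gives

$$ik\left(\tfrac34-\tfrac{11}8\sigma-\tfrac{13}{16}\tau+\tfrac{57}{32}\sigma^2+\tfrac{21}8\sigma\tau+\tfrac9{32}\tau^2\right).$$

The Wronskian term adds $\frac5{32}\nu^2(\zeta_1\zeta_3-\zeta_2^2)_y$. The $\epsilon$-coefficient of $\mathcal G$ therefore has the symbol $ikB$, where

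$$B=\tfrac34-\tfrac{11}8\sigma-\tfrac{13}{16}\tau+\tfrac{57}{32}\sigma^2+\tfrac{173}{64}\sigma\tau+\tfrac18\tau^2. \tag{A2}$$

Next define

$$\Gamma=\frac{k_1m_1+k_2m_2}{k}=1-\tfrac12(\sigma-\tau)+\tfrac38(\sigma^2-\sigma\tau-\tau^2).$$

The $\epsilon$-coefficient of (6) has the symbol

$$E=-\tfrac14-\tfrac78\sigma-\tfrac{21}{16}\tau+\tfrac{45}{32}\sigma^2+\tfrac{197}{64}\sigma\tau+\tfrac12\tau^2=B-\Gamma .$$

Hence the symbol for $S_1$ is $ik(E+\Gamma-B)=0$.

In $S_2$, the term $U_t$ contributes $-ik(mB+\Gamma E)$ and $h\zeta_y$ contributes $ik/2$. The dispersive term contributes $-ik[p(m+\Gamma)B+p_1m_1^2+p_2m_2^2]$. Their sum is

$$ik\left[\Gamma^2+\tfrac12-p_1m_1^2-p_2m_2^2-(1+p)(m+\Gamma)B\right].$$

Expanding, we obtain

$$\begin{aligned}\Gamma^2+\tfrac12-p_1m_1^2-p_2m_2^2&=\tfrac32-2\sigma+\tau+2\sigma^2-\tfrac54\sigma\tau-\tfrac52\tau^2,\\(1+p)(m+\Gamma)&=2+\sigma+\tfrac72\tau-\tfrac14\sigma^2-\tfrac{11}8\sigma\tau+\tfrac18\tau^2 .\end{aligned}$$

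The second line multiplied by (A2) equals the first, modulo $\nu^3$. Thus the $\epsilon\nu^2$ terms vanish in both residuals. ∎

## Appendix B Energy estimates

Write $\partial=\partial_y$ and $\rho=1+\theta^2$, and let $\|\cdot\|$ be the $L^2$ norm.

**Proof of Theorem 2.** Assume that $\zeta$ satisfies the bounds (5). We first show that

$$\rho\|Rg\|_{H^k}+\nu\|Rg\|_{H^{k+2}}\lesssim\|g\|_{H^k},\qquad0\le k\le s-1, \tag{B1}$$

$$\sqrt{\nu\rho}\,\big(\|\partial Rg\|+\|R\partial g\|\big)+\nu\|\partial R\partial g\|\lesssim\|g\|. \tag{B2}$$

The function $w=Rg$ solves $(h^{-2}+\theta^2h)w-\nu(h^2w_y)_y=hg$. Testing with $w$ gives $\rho\|w\|^2+\nu\|w_y\|^2\lesssim\|g\|\|w\|$, and the equation then bounds $\nu\|w_{yy}\|$. This proves (B1) for $k=0$ and the first bound in (B2). With $g_y$ in place of $g$, the right-hand side becomes $\|g\|(\|w\|+\|w_y\|)$, which gives the rest of (B2).

Since $L=h^{-3}-\nu h\partial^2-2\nu h_y\partial$, Leibniz's rule gives

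$$\|[\partial^k,L]w\|\lesssim\epsilon\left(\|w\|_{H^{k-1}}+\nu\|w\|_{H^{k+1}}\right),\qquad1\le k\le s-1. \tag{B3}$$

Now (B1) follows by induction from $(L+\theta^2)\partial^kw=\partial^kg-[\partial^k,L]w$.

We deduce four properties of $\mathcal C$, in which tildes refer to a second profile satisfying (5):

$$\begin{aligned}&\text{(a)}\quad\|\mathcal Cg\|_{H^k}\lesssim\|g\|_{H^k},&&0\le k\le s-1,\\&\text{(b)}\quad\|[\partial^k,\mathcal C]g\|\lesssim\epsilon\|g\|_{H^{k-1}},&&1\le k\le s,\\&\text{(c)}\quad|(\mathcal Cg_y,g)|\lesssim\epsilon\|g\|^2,\\&\text{(d)}\quad\|(\mathcal C-\tilde{\mathcal C})g\|\lesssim\epsilon\|\zeta-\tilde\zeta\|\,\|g\|_{H^2}.\end{aligned}$$

Each follows from a bound on the integrand of (3) with the integrable factor $\rho^{-1}$.

(a) This is (B1).

(b) Use $[\partial^k,R]=-R[\partial^k,L]R$ with (B1) and (B3). For $k=s$, the only term not bounded as in (B3) is

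$$-2\nu(\partial^{s+1}h)w_y=-2\nu\big((\partial^sh)w_y\big)_y+2\nu(\partial^sh)w_{yy}.$$

After applying $R$, the first part is controlled by (B2) and $\|w_y\|_\infty\lesssim\rho^{-1}\|g\|_{H^2}$. The second is controlled by (B1).

(c) It suffices to bound the operator $\mathcal C\partial-\partial\mathcal C^*=-[\partial,\mathcal C]+\partial(\mathcal C-\mathcal C^*)$. The first term is covered by (b). For the second, we have

$$R-R^*=-R(L-L^*)R^*,\qquad (L-L^*)w=-2\nu(h_yw)_y+\nu h_{yy}w.$$

By (B1) and (B2), the operator $\partial(R-R^*)$ has norm $\lesssim\epsilon\rho^{-1}$.

(d) Put $e=\zeta-\tilde\zeta$ and $w=\tilde Rg$. Then $(R-\tilde R)g=-R(L-\tilde L)w$, where

$$(L-\tilde L)w=(h^{-3}-\tilde h^{-3})w+\epsilon\nu ew_{yy}-2\epsilon\nu(ew_y)_y .$$

Estimate $w$, $w_y$ and $\nu w_{yy}$ in $L^\infty$ by (B1), and use (B2) for the last term.

Now let $Z=\nu(1-\nu\partial^2)^{-1}(\zeta_yf_y-\zeta_{yy}f)$. The operator $\nu(1-\nu\partial^2)^{-1}$ gains two derivatives uniformly in $\nu$, so (a) gives $\|Z\|_{H^s}\lesssim1$. Moreover,

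$$f-\tilde f=\partial\mathcal Ce-[\partial,\mathcal C]e+(\mathcal C-\tilde{\mathcal C})\tilde\zeta_y,$$

so $\|f-\tilde f\|_{H^{-1}}\lesssim\|e\|$. Since $H^j\cdot H^{-j}\subset H^{-j}$ for $j=1,2$, it follows that $\|Z-\tilde Z\|\lesssim\|e\|$. Combining these bounds with (b)–(d), we obtain for solutions of (4)

$$\frac{d}{dt}\|\zeta\|_{H^s}^2\lesssim\epsilon,\qquad\|h_t\|_\infty\lesssim\epsilon,\qquad\frac{d}{dt}\|\zeta-\tilde\zeta\|^2\lesssim\epsilon\|\zeta-\tilde\zeta\|^2 .$$

Let $J_n$ be the Fourier projection onto $|k|\le n$. The problem $\zeta_t=-J_n\mathcal G[\zeta]$ with data $J_n\zeta^0$ is a locally Lipschitz ordinary differential equation on $J_nL^2$. It obeys the first two estimates, so for large $n$ its solution satisfies (5) with $T$ independent of $n$.

The third estimate holds for two such solutions, up to a forcing term that tends to zero, because $\mathcal G[\zeta]$ is bounded in $H^{s-1}$. The sequence is thus Cauchy in $C([0,T/\epsilon];L^2)$, and by interpolation its limit solves (4). The third estimate also gives uniqueness and Lipschitz dependence. ∎

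**Proof of Lemma 2.** Here $h=1+\epsilon\zeta^S$. Subtracting the two systems gives

$$\alpha_t+h^2\beta_y=F_1,\qquad\beta_t-\nu(h^4\beta_{yt})_y+h\alpha_y=F_2+\nu F_{3y}, \tag{B4}$$

where

$$F_1=-r_1-(h^2-h_a^2)u^a_y,\qquad F_2=-r_2-\epsilon\alpha\zeta^a_y,$$

$$F_3=(h^4-h_a^4)u^a_{yt}+2\epsilon\left(h^3\zeta^S_tu^S_y-h_a^3\zeta^a_tu^a_y\right).$$

Define

$$\mathcal E^2=\sum_{j=0}^1\int\left(h^{-1}(\partial^j\alpha)^2+(\partial^j\beta)^2+\nu h^4(\partial^{j+1}\beta)^2\right)dy .$$

Eliminating $\alpha_t$ from $F_3$ by the first equation of (B4), we find

$$\|F_1\|_{H^1}+\|F_2\|_{H^1}+\sqrt\nu\,\|F_3\|_{H^1}\lesssim\epsilon\mathcal E+\|r\|_{H^1}.$$

Testing the second equation with $\beta_t$ gives $\sqrt\nu\,\|\beta_{yt}\|\lesssim\mathcal E+\|r\|_{H^1}$.

For $j=0,1$, apply $\partial^j$ to (B4) and test with $(h^{-1}\partial^j\alpha,\partial^j\beta)$. The transport terms combine into $-\int h_y\,\partial^j\alpha\,\partial^j\beta\,dy=O(\epsilon\mathcal E^2)$. Time derivatives of the weights and the first-order commutators are also $O(\epsilon\mathcal E^2)$. The remaining commutator is $\nu\int(h^4)_y\beta_{yt}\beta_{yy}\,dy$, which is bounded by a multiple of $\epsilon\mathcal E(\mathcal E+\|r\|_{H^1})$.

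After one integration by parts in the $F_3$ term, we obtain

$$\frac{d}{dt}\mathcal E^2\lesssim\epsilon\mathcal E^2+\mathcal E\|r\|_{H^1}.$$

Gronwall's inequality on $[0,T/\epsilon]$ completes the proof. ∎
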